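# A short proof of the FPT constant-factor approximation for capacitated sum of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyapadhyay, Lochet and Saurabh proved that sum-of-radii clustering with non-uniform hard capacities has a $(15+\varepsilon)$-approximation running in time $2^{O(k^2\log k)}n^3$. We give a short proof with ratio $7+\varepsilon$ and time $2^{O(k^2\log k)}n^2$. One greedy rule chooses all centers, and one simultaneous swap of points shows that they are good. Two optional additions give ratio $5+\varepsilon$, which matches the best announced ratio, and ratio $12+\varepsilon$ in time $2^{O(k\log k)}n^2$.

## 1. Introduction

In **Capacitated Sum of Radii** we are given an $n$-point metric space $(P,d)$, an integer capacity $\eta(p)\ge 0$ for each point, and an integer $k\le n$. A solution consists of $k$ *distinct* centers $y_1,\dots,y_k\in P$ and an assignment of every point to a center, with at most $\eta(y_i)$ points assigned to $y_i$.

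The points assigned to $y_i$ form its cluster. The radius of the cluster is their largest distance from $y_i$, or $0$ if there are none. The goal is to minimize the sum of the radii, and $\mathrm{OPT}$ denotes the minimum. (If radii must be integers, use the metric $\lceil d\rceil$.) We assume that a solution exists, and write $B(p,r)=\{q\in P: d(p,q)\le r\}$.

### Previous results

| Source | Ratio | Time for fixed $\varepsilon$ |
|---|---|---|
| Bandyapadhyay, Lochet, Saurabh [1] | $15+\varepsilon$ | $2^{O(k^2\log k)}n^3$ |
| Jaiswal, Kumar, Yadav [2] | $4+\sqrt{13}+\varepsilon$ | $2^{O(k^3)}n^{O(1)}$, randomized |
| Filtser, Gadekar [3] | $3+2\sqrt2+\varepsilon$ | $2^{O(k^2\log k)}n^{O(1)}$ |
| Preprint [4], December 2026 | $5+\varepsilon$ | FPT |

The proof in [1] maintains two families of balls under a five-part invariant. It uses three extension lemmas, and rebuilds the second family whenever the first grows. The proof in [2], which repaired a gap in the first version of [1], refines that framework with several families of balls. The algorithm of [3] deletes points as it forms clusters, so it must protect the optimal clusters that it has not yet processed. Only the abstract of [4] was available to me, so I compare with its ratio but not with its proof or running time.

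### What is new

Throughout, $0<\varepsilon\le 1/2$, and all algorithms are deterministic.

**Theorem 1.** *Capacitated Sum of Radii has a $(7+\varepsilon)$-approximation running in time $2^{O(k^2\log k)}(k/\varepsilon)^{O(k)}n^2$.*

For constant $\varepsilon$ the time is $2^{O(k^2\log k)}n^2$, so Theorem 1 contains the main theorem of [1]. **Section 2 is the entire proof.** Its only outside tool is maximum flow.

Several ingredients are borrowed. Scoring a center by the smaller of its capacity and its ball size is from [1], as is trading an optimal cluster for an equally large set of points. Pruning a candidate set by guesses is from [2]. Choosing dense balls in order of increasing radius is from [3].

The new point is that the centers can be chosen without assigning or deleting any point that has to be served. Scores therefore never change, all centers are chosen by the same rule, and no chosen center is revisited. The split into two kinds of clusters and the trade of points happen once, and only in the analysis.

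Sections 3 and 4 prove two further statements, which Theorem 1 does not need.

**Theorem 2.** *The ratio in Theorem 1 can be lowered to $5+\varepsilon$ within the same time bound.*

**Theorem 3.** *There is a $(12+\varepsilon)$-approximation running in time $(k/\varepsilon)^{O(k)}n^2$.*

Theorem 2 recovers the ratio announced in [4]. Theorem 3 lowers the exponent $k^2\log k$ of [1, 3] to $k\log k$.

## 2. Proof of Theorem 1

Fix an optimal solution with centers $o_1,\dots,o_k$ and clusters $C_1,\dots,C_k$, numbered by nondecreasing radius. Suppose for now that we know numbers $r_1\le\dots\le r_k$ with $C_i\subseteq B(o_i,r_i)$. Define the scores

$$w_i(p)=\min\{\eta(p),\,|B(p,r_i)|\}.$$

Note that $w_i(o_i)\ge |C_i|$.

### 2.1 Choosing the centers

The following procedure makes choices, and we will try all of them. Ties are broken by a fixed order on $P$. A run is abandoned if its candidate set $F$ becomes empty.

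> For $i=1,\dots,k$:
>
> 1. Let $F=P\setminus\{y_1,\dots,y_{i-1}\}$. For each $h<i$, keep either the part of $F$ inside $B(y_h,r_h+r_i)$ or the part outside it.
> 2. Let $y$ maximize $w_i$ on $F$. Either accept it, setting $y_i=y$, or make a deletion and repeat this step. A deletion removes from $F$ either the point $y$ or the ball $B(y,2r_i+2r_j)$ for some $j$. At most $2k$ deletions are allowed for each $i$.

There are at most $\big(2^k(k+2)^{2k+1}\big)^k=2^{O(k^2\log k)}$ runs. Every completed run produces distinct centers.

**Lemma 1.** *Some run produces centers such that, for all $i$:*

- **(A)** $w_i(y_i)\ge|C_i|$;
- **(B)** *for each $h<i$, the ball $B(y_h,r_h+r_i)$ contains both or neither of $y_i$ and $o_i$;*
- **(C)** *for each $j$, if $d(y_i,o_j)\le r_i+r_j$, then $d(y_i,o_i)\le 2(r_i+r_j)$.*

*Proof.* In round $i$ we keep $o_i$ in $F$ and never accept any other optimal center. By the latter rule in earlier rounds, $o_i\in F$ at the start of round $i$. In step 1, always keep the part containing $o_i$. This gives (B).

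In step 2, choose as follows.

- If $y=o_j$ for some $j\ne i$, delete $y$.
- Otherwise, if $y$ would violate (C) for some $j$, delete $B(y,2r_i+2r_j)$. This ball misses $o_i$. It contains all of $B(o_j,r_i+r_j)$, so no later candidate in this round violates (C) for the same $j$.
- Otherwise, accept $y$.

Each $j$ causes at most one deletion of each kind, so we accept after at most $2k$ deletions. The accepted point satisfies (C). It satisfies (A) because $o_i$ is still in $F$. ∎

### 2.2 The swap

**Lemma 2.** *If the centers satisfy (A)–(C), then the points can be assigned to them within the capacities so that the cluster of each $y_i$ has radius at most $7r_i$.*

*Proof.* Put $e_i=d(y_i,o_i)$. Call $i$ *near* if $e_i\le 4r_i$, and *far* otherwise. For each far $i$, use (A) to pick $D_i\subseteq B(y_i,r_i)$ with $|D_i|=|C_i|$.

*The sets $D_i$ are pairwise disjoint.* Suppose $D_h$ meets $D_i$, where $h<i$. Then $B(y_h,r_h+r_i)$ contains $y_i$, and by (B) also $o_i$. Hence $e_i\le2(r_h+r_i)\le4r_i$, although $i$ is far.

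*The sets $D_i$ meet only near clusters.* Suppose $D_i$ meets $C_j$. Then $d(y_i,o_j)\le r_i+r_j$, so (C) gives

$$4r_i<e_i\le 2(r_i+r_j).\tag{1}$$

Thus $r_i<r_j$, and so $i<j$. The ball $B(y_i,r_i+r_j)$ contains $o_j$, and by (B) also $y_j$. Hence

$$e_j\le 2(r_i+r_j)\le 4r_j,\tag{2}$$

so $j$ is near. Moreover, every $p\in C_i$ satisfies

$$d(p,y_j)\le r_i+e_i+d(y_i,y_j)\le 4r_i+3r_j\le 7r_j.\tag{3}$$

It follows that all the sets $C_i$ and $D_i$, for $i$ far, are pairwise disjoint. Start by assigning each $C_j$ to $y_j$, which respects the capacities by (A). Then, for each far $i$, pair the points of $C_i$ with those of $D_i$, and let the two points of each pair trade centers. No cluster changes size.

For far $i$, the center $y_i$ now serves exactly $D_i$, within distance $r_i$. For near $j$, the center $y_j$ serves points of $C_j$, within distance $r_j+e_j\le5r_j$, and points received in a trade, within distance $7r_j$ by (3). ∎

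### 2.3 Guessing the radii

It remains to find the numbers $r_i$. Let $R$ be the largest optimal radius. We first estimate $R$ by farthest-first traversal [5]. Pick any $g_1\in P$, and for $a=1,\dots,k$ let $g_{a+1}$ be a point farthest from $\{g_1,\dots,g_a\}$.

Put $\rho=d(g_{k+1},\{g_1,\dots,g_k\})$. Every point is within $\rho$ of some $g_a$, and the $g_a$ are pairwise at least $\rho$ apart. Two of them share an optimal cluster, so $\rho\le2R$. Since $R$ is a distance between two points of $P$, we have $|d(g_a,g_b)-R|\le2\rho$ for some $a,b$. So $\lambda=\max\{\rho,d(g_a,g_b)\}$ is one of the $O(k^2)$ distances among $g_1,\dots,g_{k+1}$, and

$$R/3\le\lambda\le5R.$$

**The algorithm.** Try each of these distances as $\lambda$, and set

$$\delta=\frac{\varepsilon\lambda}{35k},\qquad N=\left\lceil \frac{105k}{\varepsilon}\right\rceil.$$

Try every nondecreasing vector $(r_1,\dots,r_k)$ with entries in $\{0,\delta,\dots,N\delta\}$, and every run of the procedure. For each, use maximum flow to look for an assignment that respects the capacities and the radii $7r_i$. Return the cheapest solution found.

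**Ratio.** For the right $\lambda$ we have $N\delta\ge3\lambda\ge R$ and $7k\delta=\varepsilon\lambda/5\le\varepsilon\,\mathrm{OPT}$. One of the vectors tried therefore consists of the optimal radii rounded up to multiples of $\delta$. By Lemmas 1 and 2, it yields a solution of cost at most

$$7\sum_i r_i\le 7\,\mathrm{OPT}+7k\delta\le(7+\varepsilon)\,\mathrm{OPT}.$$

**Time.** There are $(k/\varepsilon)^{O(k)}$ vectors, with $2^{O(k^2\log k)}$ runs each. A run takes $O(kn^2)$ time, including the computation of the scores. So does the flow computation, which makes at most $n$ augmentations in a network with $O(kn)$ arcs. This proves Theorem 1. ∎

## 3. The same centers give ratio $5+\varepsilon$

The trades in Lemma 2 involve disjoint sets, so we may carry them out for any subset of the far indices. A random subset gives a better bound on the sum.

**Lemma 3.** *If the centers satisfy (A)–(C), then some solution with these centers costs at most $5\sum_i r_i$.*

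*Proof.* Keep the notation of Lemma 2. For far $i$, put $x_i=2r_i/(e_i-2r_i)\in[0,1)$. Draw one $t$ uniformly from $[0,1]$, and trade $C_i$ with $D_i$ exactly when $t>x_i$. We show that the cluster of each $y_i$ has expected radius at most $5r_i$.

Let $i$ be far. Its radius is at most $r_i$ if it trades, and at most $r_i+e_i$ otherwise. Since $e_i>4r_i$, the expectation is at most

$$r_i+x_ie_i=r_i+2r_i\,\frac{e_i}{e_i-2r_i}\le5r_i.$$

Let $j$ be near, and let $I$ be the set of far $i$ for which $D_i$ meets $C_j$. If $I$ is empty, the radius is at most $5r_j$. Otherwise put $x=\min_{i\in I}r_i/r_j\in[0,1)$. By (2), the points of $C_j$ are within $(3+2x)r_j$ of $y_j$. By (1), every $i\in I$ has $x_i\ge r_i/r_j\ge x$.

If $t\le x$, then $y_j$ receives no new points. If $t>x$, it receives points only from clusters $C_i$ with $r_i<tr_j$, and by (3) these are within $(3+4t)r_j$ of $y_j$. In that case the same bound covers the points of $C_j$. The expected radius is thus at most

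$$\Big(x(3+2x)+\int_x^1(3+4t)\,dt\Big)r_j=5r_j.$$

Summing over all clusters, some $t$ gives cost at most $5\sum_i r_i$. ∎

*Proof of Theorem 2.* In the algorithm of Section 2.3, replace the single flow test for the radii $7r_i$ by a test for every radius vector in $\{0,\delta,\dots,5kN\delta\}^k$. This multiplies the time by $(k/\varepsilon)^{O(k)}$. The radii from Lemma 3, rounded up to multiples of $\delta$, are among those tested. The cost is therefore at most

$$5\sum_i r_i+k\delta\le5\,\mathrm{OPT}+6k\delta\le(5+\varepsilon)\,\mathrm{OPT}.\qquad∎$$

## 4. A faster choice of centers

To prove Theorem 3, we keep the enumeration of Section 2.3, test the radii $12r_i$, and replace the procedure of Section 2.1.

If $\mathrm{OPT}=0$, every point serves itself, and we can test that solution directly. So assume $\delta>0$. Replace $d$ by the metric $\delta\min\{\lceil d/\delta\rceil,\,12N+1\}$. This changes no ball of radius $r_i$ or $12r_i$, and now $d$ takes only $O(k/\varepsilon)$ values.

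**The procedure.** Start with a set $Z$ consisting of one arbitrary point. A *step* chooses an index $i$, a point $z\in Z$ and a distance value $\ell$. It adds to $Z$ the maximizer of $w_i$ on the *ring*

$$\{p\in P:\ d(p,z)=d(p,Z)=\ell\},$$

which must be nonempty. (Such rings are familiar from coreset constructions [6, 7].) After at most $3k$ steps, choose distinct $y_1,\dots,y_k\in Z$. There are $(k/\varepsilon)^{O(k)}$ runs, each taking $O(kn^2)$ time.

**A good run.** Proceed in rounds $i=1,\dots,k$. Every step of round $i$ uses the index $i$ and a ring containing $o_i$. The $2k$ *targets* are the sets $\{o_j\}$ and $B(o_j,r_i+r_j)$, for $j=1,\dots,k$. A step is *wasted* if its point lies in a target that $Z$ did not meet before the step.

The first unwasted step of round $i$ ends the round, and its point is $y_i$. Both $Z$ and the targets only grow, so at most $2k$ steps are wasted over all rounds. The run therefore has at most $3k$ steps.

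Let $Z_i$ be the set $Z$ just before the step that selects $y_i$, so that $y_1,\dots,y_{i-1}\in Z_i$. Since $y_i$ maximizes $w_i$ on a ring containing $o_i$, property (A) holds, and

$$e_i:=d(y_i,o_i)\le2d(y_i,Z_i)=2d(o_i,Z_i).\tag{4}$$

The $y_i$ are distinct. Indeed, suppose $y_h=y_i$ with $h<i$. Then $y_i\in Z_i$, so (4) gives $y_h=y_i=o_i$. The step selecting $y_h$ was not wasted, so $o_i\in Z_h$. Now (4) gives $y_h=o_h$, contradicting $o_h\ne o_i$.

**The swap.** Now call $i$ far if $e_i>11r_i$, and near otherwise. Pick the sets $D_i$ as in Lemma 2. If $D_h$ met $D_i$ with $h<i$, then (4) would give $e_i\le2d(y_i,y_h)\le4r_i$. So the $D_i$ are pairwise disjoint.

Suppose $D_i$ meets $C_j$, and put $s=r_i+r_j$. Then $y_i$ lies in the target $B(o_j,s)$. Its step was not wasted, so $Z_i$ meets this target, and (4) gives $11r_i<e_i\le4s$. Hence $7r_i<4r_j$ and $i<j$.

By (4) again, $e_j\le2d(o_j,y_i)\le2s\le4r_j$, so $j$ is near. Every $p\in C_i$ satisfies

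$$d(p,y_j)\le r_i+e_i+d(y_i,o_j)+e_j\le r_i+7s=8r_i+7r_j\le12r_j.$$

Also $C_j\subseteq B(y_j,12r_j)$ for every near $j$. The trade from Lemma 2 therefore gives a feasible assignment with radii at most $12r_i$. Its cost is at most $12\,\mathrm{OPT}+12k\delta\le(12+2\varepsilon)\,\mathrm{OPT}$. Replacing $\varepsilon$ by $\varepsilon/2$ proves Theorem 3. ∎
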